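\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\dbar{\bar\partial}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\spnc{\operatorname{Spin}_{\bbC}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\ev{\mathrm e}
\newcommand\od{\mathrm o}
\newcommand\tX{\widetilde X}
\newcommand\hX{\widehat X}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rind}{R-Ind}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
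\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Atiyah--Weinstein formula\\ for weakly pseudoconvex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein expressed the relative index of two Szeg\H o projectors on a contact
manifold as the index of a $\spnc$-Dirac operator on a glued manifold,
corrected by two boundary terms. We prove this formula for pseudoconvex
boundaries whose Levi form may degenerate. The only requirement is that
Szeg\H o projectors exist, in a sense that we show to be equivalent to
compactness in the $\dbar$-Neumann problem. In particular all boundaries of
finite type are covered. We also show that compactness depends only on the
complex tangent hyperplane field, and not on the CR-structure it carries. The
relative index is defined by transport along a canonical path of almost
CR-structures. For complex manifolds whose Levi form has corank at most one,
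and hence for complex surfaces, it is the index of the orthogonal projection
from one Hardy space to the other. That projection can fail to be Fredholm on a
real analytic domain in $\bbC^3$, and on a domain in $\bbC^2$ without
compactness.
\end{abstract}

\section*{Introduction}

Let $X_0$ and $X_1$ be compact complex manifolds with strictly pseudoconvex
boundaries, identified with one another by a contact diffeomorphism. The
orthogonal projection from one Hardy space to the other is a Fredholm operator,
whose index is the relative index of the two Szeg\H o projectors. In~\cite{E3}
Epstein proved that it equals the index of a Dirac operator on the closed
manifold $X_0\amalg\overline{X_1}$, corrected by one term for each filling. This
settled a conjecture of Atiyah and Weinstein~\cite{We}. His theorem holds more
generally for $\spnc$-manifolds that are almost complex near the boundary.

Here we remove the hypothesis that the Levi form is definite. The boundary then
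has no contact structure, and the Heisenberg calculus on which~\cite{E3} rests
is not available; see the discussion in~\cite{GK}. Three observations take its
place.
\begin{enumerate}
\item The Morrey--Kohn identity controls only antiholomorphic derivatives. In a
pairing between sections belonging to two nearby almost complex structures this
is enough, because every vector field is the sum of a $(0,1)$-field for the
first structure and a $(1,0)$-field for the second.
\item Modulo compact operators, a Szeg\H o projector is determined by the
functions that it nearly fixes. No symbol is needed.
\item The relative index should be accumulated along a path of structures. In
the contact case a single step suffices, but in general it does not.
\end{enumerate}

We now describe the earlier work. The relative index of CR-structures was
introduced in~\cite{E98}. Before~\cite{E3}, Epstein and Melrose~\cite{EM}
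treated contact self-maps, and Leichtnam, Nest and Tsygan~\cite{LNT} treated
co-sphere bundles. Boutet de Monvel, Leichtnam, Tang and Weinstein~\cite{BLTW}
later gave a second proof for Stein fillings, and Epstein~\cite{E4} used the
formula to prove the relative index conjecture. Recently Deeley, Goffeng,
Masters and Rezaei~\cite{DGMR} extended the theorem of~\cite{EM} to families,
and Gorokhovsky and van Erp~\cite{GvE} proved an equivariant index theorem for
Toeplitz operators. All of these papers concern contact manifolds.

On weakly pseudoconvex domains, Baum, Douglas and Taylor~\cite{BDT} used the
$\dbar$-Neumann problem to identify the $K$-homology class of the Toeplitz
extension. That class does not see the relative index, which changes under
finite rank perturbations of a projector. For domains in $\bbC^n$ three results
on compactness are precursors of Theorem~\ref{thm1} below. \c{C}elik and
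Straube~\cite{CSt} showed that it is independent of the metric. \c{C}elik and
\c{S}ahuto\u{g}lu~\cite{CSa} characterized it by commutators with the Bergman
projection. \c{S}ahuto\u{g}lu and Straube~\cite{SS} showed that it forces the
strictly pseudoconvex points to be dense.

Several of our devices are borrowed. The passage between Bergman and Hardy
spaces by a normalized Poisson operator goes back to~\cite{BdM}. Our definition
of the relative index is a form of Phillips' spectral flow~\cite{Ph}, and the
gluing step is the cutting and pasting argument of~\cite{GL}. For the comparison
of transport with projection in the linear model, see~\cite{KW}.

\section{Outline of Results}

Throughout, $Y$ is a closed manifold of dimension $2n-1\ge 3$ and $H=\ker\theta$
is a co-oriented hyperplane field on $Y$, not necessarily contact. Sections of
$H\otimes\bbC$ are called horizontal, and $\cN_p$ is the null space of $d\theta$
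on $H_p$. Let $\cJ$ be the set of smooth complex structures $j$ on $H$ with
\begin{equation}\label{compat}
d\theta(jV,jW)=d\theta(V,W),\qquad d\theta(V,jV)\ge0\qquad(V,W\in H).
\end{equation}
Such a $j$ preserves $\cN_p$, and $\dim_\bbC\cN_p$ is the corank of the Levi form
at $p$.

\begin{definition}
A \emph{pseudoconvex $\spnc$-manifold with boundary $(Y,H)$} is a compact
$\spnc$-manifold $X$ with $bX=Y$, whose $\spnc$-structure near $Y$ is defined by
an almost complex structure $J$ and a Hermitian metric. We require that $JH=H$,
that $j=J|_H\in\cJ$, and that $JV$ point inward when $V\in TY$ and
$\theta(V)>0$.
\end{definition}

When two boundaries are related by a diffeomorphism preserving the co-oriented
hyperplane fields, we use it to identify them.

Near $Y$ the spinor bundle is $\bigoplus_q\Lambda^{0,q}$. Let $\rho$ be a
defining function, and let $\eth=\eth^\ev+\eth^\od$ be the Dirac operator with the
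$\dbar$-Neumann condition $\dbar\rho\rfloor u|_Y=0$. Its domain
$\cD=\cD^\ev\oplus\cD^\od$ carries the graph norm. We consider the condition
\begin{equation}\tag{K}
\text{the inclusion }\cD^\od\to L^2\text{ is compact.}
\end{equation}
For a complex manifold this is the usual compactness estimate on $(0,1)$-forms,
by Lemma~\ref{degree}. It holds if $Y$ has finite type~\cite{Ca2} or property
(P)~\cite{Ca1}, and it can hold even when $Y$ contains an analytic
disc~\cite{WYZ}.

We write $A\equiv B$ if $A-B$ is compact, and set
$\Sigma^\pm=\{\pm s\theta:s>0\}\subset T^*Y$. For $j\in\cJ$ let $\cW_j$ be the
space of $f\in L^2(Y)$ such that $\dbar_bf\in L^2$ and $f$ is microlocally in $H^1$
along $\Sigma^-$. A Hilbert norm on it is given in Section~\ref{s.szego}.

\begin{definition}\label{def2}
An orthogonal projection $S$ on $L^2(Y)$ is a \emph{Szeg\H o projector for $j$} if
$1-S:\cW_j\to L^2$ is compact, and $S\equiv G$ on $L^2$ for some bounded operator
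$G:L^2\to\cW_j$.
\end{definition}

If $S$ and $S'$ are two such projectors, then $(1-S')S\equiv(1-S')G\equiv0$. By
symmetry and taking adjoints, $S\equiv S'$. In the contact case the generalized
Szeg\H o projectors of~\cite{EM,E3} are examples, by Proposition~\ref{identify}.
We call these \emph{Heisenberg projectors}.

\begin{theorem}\label{thm1}
Let $X$ be a pseudoconvex $\spnc$-manifold with boundary $(Y,H)$.
\begin{enumerate}
\item[(a)] The induced structure $j$ has a Szeg\H o projector if and only if $X$
satisfies {\rm(K)}.
\item[(b)] If $X$ satisfies {\rm(K)}, then so does every pseudoconvex
$\spnc$-manifold with boundary $(Y,H)$. The set $\cJ$ is then contractible, and
each of its elements has a Szeg\H o projector. Along a smooth path in $\cJ$ these
projectors are norm continuous modulo compact operators.
\end{enumerate}
\end{theorem}

Assume (K). Any $j_0,j_1\in\cJ$ are joined in $\cJ$ by the path
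\begin{equation}\label{path}
j_t=(1+t\mu)j_0(1+t\mu)^{-1},\qquad \mu=(1-j_0j_1)^{-1}(1+j_0j_1),
\end{equation}
and the eigenvalues of the Beltrami coefficient $\mu$ lie in $(-1,1)$; see
Lemma~\ref{cayley}. For projections $P,Q$ let $\ind(P,Q)$ be the index of
$Q:\range P\to\range Q$. If $S_t$ is a Szeg\H o projector for $j_t$, we define
\begin{equation}\label{rind}
\Rind(S_0,S_1)=\sum_i\ind(S_{t_i},S_{t_{i+1}})
\end{equation}
for a sufficiently fine partition $0=t_0<\dots<t_m=1$. This is the index of the
transport operator $S_1S_{t_{m-1}}\cdots S_{t_1}:\range S_0\to\range S_1$, and it
is defined by data on $Y$ alone. By Proposition~\ref{AD} it depends neither on
the partition nor on the intermediate projectors. In the contact case it equals
$\ind(S_0,S_1)$.

The boundary term $\Ind(X,S)$ is the index of the problem
\begin{equation}\label{bvp}
\eth^\ev u=f,\qquad\dbar\rho\rfloor u|_Y=0,\qquad S(u^{00}|_Y)=g,
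\end{equation}
where $u^{00}$ is the part of degree zero; the function spaces are specified in
Section~\ref{s.bdry}. If $X$ is a connected complex manifold, its
\emph{classical} Szeg\H o projector is the orthogonal projection, for any smooth
density, onto the $L^2$ boundary values of holomorphic functions. In this case
we set $\chi'(X)=\sum_{q\ge1}(-1)^qh^{0,q}(X)$, where $h^{0,q}$ is the dimension of
the space of $\dbar$-Neumann harmonic forms. For a pseudoconvex domain in a Stein
manifold $\chi'=0$.

Finally, $\tX_{01}=X_0\amalg_Y\overline{X_1}$ is the extended double
of~\cite{E3}, whose construction is recalled in Section~\ref{s.glue}. Our main
result is the following.

\begin{theorem}\label{thm2}
Let $X_0,X_1$ be pseudoconvex $\spnc$-manifolds with boundary $(Y,H)$, and let
$S_0,S_1$ be Szeg\H o projectors for the induced structures. Then
\begin{equation}\label{main}
\Rind(S_0,S_1)=\Ind(\eth^\ev_{\tX_{01}})-\Ind(X_0,S_0)+\Ind(X_1,S_1).
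\end{equation}
If $X_0,X_1$ are connected complex manifolds and one of them satisfies {\rm(K)},
then this applies to the classical Szeg\H o projectors, and gives
\begin{equation}\label{mainhol}
\Rind(S_0,S_1)=\Ind(\eth^\ev_{\tX_{01}})-\chi'(X_0)+\chi'(X_1).
\end{equation}
\end{theorem}

For strictly pseudoconvex boundaries we recover \cite[Theorem 9]{E3}; see
Remark~\ref{rem1}. The next result says when one projection suffices.

\begin{theorem}\label{thm3}
Let $X_0$ be a connected complex manifold with pseudoconvex boundary that
satisfies {\rm(K)}, and let $S_0$ be its classical Szeg\H o projector. Let $S_1$ be
a Szeg\H o projector for some $j_1\in\cJ$. Suppose that
\begin{equation}\label{small}
\tfrac12\tr_\bbR(\mu^2|_{\cN_p})<1\quad\text{for every }p\in Y.
\end{equation}
Then $S_1:\range S_0\to\range S_1$ is Fredholm, with index $\Rind(S_0,S_1)$.
Condition~\eqref{small} always holds at points where the Levi form has corank at
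most one.
\end{theorem}

In particular there is no condition for complex surfaces. The topological
evaluation of $\Ind(\eth^\ev_{\tX_{01}})$ in \cite[\S12]{E3} does not use the Levi
form, so for surfaces satisfying (K) we obtain
\[
\ind(S_0,S_1)=h^{0,1}(X_0)-h^{0,1}(X_1)
+\tfrac14\bigl(\sig[X_0]-\sig[X_1]+\chi[X_0]-\chi[X_1]\bigr).
\]

One would like~\eqref{mainhol} to hold for all smooth pseudoconvex boundaries,
with $\ind(S_0,S_1)$ on the left. This is false, in two different ways.

\begin{theorem}\label{thm4}
There are smoothly bounded pseudoconvex domains $X\subset\bbC^n$, and
diffeomorphisms $\phi$ of $bX$ preserving $\theta$, for which $S\phi^*S$ is not
Fredholm on the range of the classical Szeg\H o projector $S$. One can take
\begin{enumerate}
\item[(a)] $n=3$, with $bX$ and $\phi$ real analytic, so that {\rm(K)} holds; or
\item[(b)] $n=2$, with $bX$ containing analytic discs.
\end{enumerate}
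\end{theorem}

Thus neither (K) nor~\eqref{small} can be omitted from Theorem~\ref{thm3}, and
corank one is the largest corank for which no condition is needed. We have not
determined the best constant in~\eqref{small}.

\section{The basic estimate}

Fix a vector field $T$ on $Y$ with $\theta(T)=1$, and a smooth density $dv>0$. On
$X$ choose a collar $Y\times(-1,0]_\rho$ such that $J\partial_\rho=T$ along $Y$, and a
density equal to $d\rho\,dv$ on the collar. By a Dirac operator we mean any odd,
formally self adjoint operator with the usual principal symbol, normalized to
agree with that of $\dbar+\dbar^*$ near $Y$. Terms of order zero, such as those
caused by a change of density, affect neither $\cD$ nor the indices below.

The $\dbar$-Neumann condition is local and maximal isotropic. By~\cite{LP}, $\eth$
is self adjoint on
\[
\cD=\{u\in L^2:\ \eth u\in L^2,\ \dbar\rho\rfloor u|_Y=0\},
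\]
and smooth sections are dense in $\cD$.

Let $L_1,\dots,L_n$ be a local orthonormal frame of $T^{1,0}X$, with
$L_1,\dots,L_{n-1}$ horizontal along $Y$. Let $e_a$ be contraction with $\bar L_a$,
and $\epsilon_a=e_a^*$. Vector fields act on components in this frame. The boundary
condition is $e_nu|_Y=0$, and up to order zero
\[
\eth=\eth'+\eth'',\qquad \eth'=\sum\epsilon_a\bar L_a,\qquad\eth''=-\sum e_aL_a.
\]
The Levi matrix $\lambda_{ab}=-i\,d\theta(L_a,\bar L_b)$, $a,b<n$, is positive
semidefinite. Set
\[
q(u)=\sum_{a\le n}\|\bar L_au\|^2
+\frac12\int_Y\sum_{a,b<n}\lambda_{ab}\langle e_au,e_bu\rangle\,dv.
\]

\begin{lemma}\label{basic}
For smooth $u\in\cD$ supported in a fixed compact part of the domain of the
frame, $\bigl|\,\|\eth u\|-q(u)^{1/2}\bigr|\le C\|u\|$.
\end{lemma}

\begin{proof}
This is the Morrey--Kohn computation~\cite{FK}; we check that integrability is
not needed. Write $u_a=e_au$, and let $\approx$ denote equality up to
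$O(\|u\|^2+\|u\|q(u)^{1/2})$. The Clifford relations give
\[
\|\eth'u\|^2+\|\eth''u\|^2=\sum\|\bar L_au\|^2
+\sum\bigl(\langle L_au_a,L_bu_b\rangle-\langle\bar L_bu_a,\bar L_au_b\rangle\bigr).
\]
Since $u_n|_Y=0$ and $L_a$ is tangent to $Y$ for $a<n$, we can integrate by parts
without boundary terms. The last sum is then
$\approx\sum\langle[L_a,\bar L_b]u_a,u_b\rangle$. In the same way
\[
2\operatorname{Re}\langle\eth'u,\eth''u\rangle\approx
\operatorname{Re}\sum\langle[\bar L_b,\bar L_a]u,e_ae_bu\rangle.
\]
If $V$ is a vector field and $v,w$ are components of $u$, then integrating the
$(1,0)$-part of $V$ by parts gives
$\langle Vv,w\rangle\approx\int_Y\partial\rho(V)v\bar w\,dv$. In both sums only
$a,b<n$ contribute on $Y$, where $\partial\rho|_{TY}=\frac i2\theta$. Hence
$\partial\rho([L_a,\bar L_b])=\frac12\lambda_{ab}$, and
$\partial\rho([\bar L_b,\bar L_a])=0$ by~\eqref{compat}. So
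$\|(\eth'+\eth'')u\|^2\approx q(u)$, which implies the lemma.
\end{proof}

From now on $u^{00}$ denotes the degree zero part of $u$, multiplied by a fixed
cutoff that is supported in the collar and equals $1$ near $Y$.

\begin{lemma}\label{degree}
Condition {\rm(K)} holds if and only if the $(0,1)$-forms in $\cD$ supported near
$Y$ are compactly embedded in $L^2$. In that case $u\mapsto u-u^{00}$ is compact
from $\cD$ to $L^2$.
\end{lemma}

\begin{proof}
The form $q$ splits according to degree, and $q(e_au)\le q(u)$. So the projections
onto each degree, and the contractions $e_a$, are locally bounded on $\cD$. A form
of degree $k\ge1$ is determined by its $(k-1)$-fold contractions, which have
degree one. In the interior we use Rellich's lemma.
\end{proof}

\section{Deformations of the almost complex structure}

A \emph{deformation} of $X$ is a smooth family $X^t=(X,J_t,g_t)$, $t\in[0,1]$, of
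pseudoconvex $\spnc$-manifolds with boundary $(Y,H)$ and $X^0=X$. It is required to
be constant outside a compact part of the collar, and to satisfy
$J_t\partial_\rho=T$ along $Y$.

Up to reparametrization, every smooth path $j_t$ in $\cJ$ starting at $j$ is
induced by a deformation. Moreover $(J_1,g_1)$ can be prescribed near $Y$, subject
to $J_1|_H=j_1$ and $J_1\partial_\rho=T$ on $Y$. Indeed $J_t$ is determined along $Y$
by $j_t$, and the Hermitian metrics form a convex set. The rest is homotopy
extension, as in \cite[\S7]{E3}.

We identify the bundles $\Lambda^{0,1}_t$ unitarily, by parallel transport in $t$,
in such a way that the lines spanned by $\dbar_t\rho$ correspond along $Y$. Then the
operators $\eth_t$ act in one Hilbert space and have the same boundary condition.
Locally they have the form above, with frames $L_a^t$ and with $\epsilon_a,e_a$
independent of $t$.

\begin{proposition}\label{resolvent}
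There are $C,\delta>0$ such that, for $|s-t|\le\delta$ and all $\tau\ge1$,
\[
\|\tau(\eth_s+i\tau)^{-1}-\tau(\eth_t+i\tau)^{-1}\|\le C|s-t|.
\]
\end{proposition}

\begin{proof}
We first show that, for $u\in\cD_s$ and $w\in\cD_t$,
\begin{equation}\label{cross}
|\langle\eth_su,w\rangle-\langle u,\eth_tw\rangle|\le
C|s-t|\bigl(\|\eth_su\|\|w\|+\|u\|\|\eth_tw\|+\|u\|\|w\|\bigr).
\end{equation}
We may take $u$ and $w$ smooth, so that the left side is
$|\langle(\eth_s-\eth_t)u,w\rangle|$. By a partition of unity it is enough to
estimate terms $\langle cVu,w\rangle$, where $c$ is $\epsilon_a$ or $e_a$, and $V$ is
$L_a^s-L_a^t$ or its conjugate, multiplied by a cutoff. The terms of order zero
are $O(|s-t|)$.

For small $\delta$ the bundles $T^{0,1}_s$ and $T^{1,0}_t$ are complementary. Split
$V=V'+V''$ accordingly; both parts are $O(|s-t|)$ in $C^1$. Lemma~\ref{basic} for
$X^s$ bounds $V'u$. We move $V''$ onto $w$, where it becomes the $(0,1)_t$-field
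$\overline{V''}$, and apply Lemma~\ref{basic} for $X^t$.

No boundary term arises. If $a<n$, then $V$ is horizontal along $Y$, and hence so is
$V''$. If $a=n$, then $\langle cu,w\rangle=0$ on $Y$, because $e_nu=e_nw=0$ there.
This proves~\eqref{cross}.

Now take $u=(\eth_s+i\tau)^{-1}f$ and $w=(\eth_t-i\tau)^{-1}g$. The left side
of~\eqref{cross} is
$|\langle((\eth_t+i\tau)^{-1}-(\eth_s+i\tau)^{-1})f,g\rangle|$, and the right side is
at most $3C|s-t|\tau^{-1}\|f\|\|g\|$.
\end{proof}

\begin{corollary}\label{Kinv}
Condition {\rm(K)} is preserved by deformations.
\end{corollary}

\begin{proof}
Suppose that $X^s$ satisfies (K), that $|s-t|\le\delta$, and that
$C|s-t|\le\frac12$. Taking imaginary parts in Proposition~\ref{resolvent}, we see
that on odd spinors $(1+\eth_t^2/\tau^2)^{-1}$ is within $\frac12$ of a compact
operator, for every $\tau\ge1$. A point $x$ of the essential spectrum of $\eth_t^2$
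on odd spinors would satisfy $(1+x/\tau^2)^{-1}\le\frac12$ for all $\tau$, which is
impossible. So $X^t$ satisfies (K). The step size is independent of $s$.
\end{proof}

\begin{lemma}\label{dense}
If $X$ satisfies {\rm(K)}, then $\cN_p=0$ for a dense set of $p\in Y$.
\end{lemma}

\begin{proof}
Otherwise $d\theta|_H$ has constant rank $2r<2n-2$ on an open set $U$. By Darboux's
theorem we may identify $(U,H)$, after shrinking, with a neighborhood of $0$ in
the boundary of the model domain
\[
\{\operatorname{Im}z_n>|z_1|^2+\dots+|z_r|^2\}\subset\bbC^n.
\]
The complex structures on $H_p$ that satisfy~\eqref{compat} form a fiber bundle
over $U$. Its fiber has two components, distinguished by the orientation of
$\cN_p$. Conjugating $z_{n-1}$ if necessary, we can therefore deform $X$ until it
is isomorphic to the model near $0$. Condition (K) persists, by
Corollary~\ref{Kinv}.

Let $\psi$ be a cutoff near $0$ which is the product of a function of
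$(z_1,\dots,z_r,z_n)$, equal to $1$ near $0$, and a function of the other
variables. The forms $\psi\,(z_n+i/k)^{-n}d\bar z_{n-1}$, normalized in $L^2$, are
bounded in $\cD$ and tend weakly to zero. This contradicts (K).
\end{proof}

\begin{lemma}\label{cayley}
Suppose that $\cN_p=0$ on a dense set, and let $j_0,j_1\in\cJ$.
Then~\eqref{path} defines a path in $\cJ$ from $j_0$ to $j_1$. The eigenvalues of
$\mu$ lie in $(-1,1)$, and $\mu$ anticommutes with every $j_t$.
\end{lemma}

\begin{proof}
Where $\cN_p=0$, the map $R=-j_0j_1$ is positive and symmetric for the metric
$d\theta(\cdot,j_0\cdot)$, and~\eqref{path} is the usual Cayley parametrization of
compatible complex structures. By continuity the eigenvalues of $R$ are real and
nonnegative everywhere. They are nonzero because $R$ is invertible. So
$\mu=(1+R)^{-1}(1-R)$ is smooth, with eigenvalues in $(-1,1)$. The remaining
assertions are closed conditions, and they hold on a dense set.
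\end{proof}

Thus (K) implies that $\cJ$ is contractible. Given a second manifold with boundary
$(Y,H)$, we can deform $X$ until the two agree near $Y$. By Corollary~\ref{Kinv} and
Lemma~\ref{degree}, the second manifold also satisfies (K).

\section{Szeg\H o projectors}\label{s.szego}

Fix a metric on $Y$ for which $T$ is a unit vector orthogonal to $H$. Set
\[
\Lambda=(1+d^*d)^{1/2},\qquad N=-iT,\qquad\|f\|_s=\|\Lambda^sf\|.
\]
These do not depend on $j$. The operator $\Lambda\mp N$ is elliptic off
$\Sigma^\pm$. Up to first order, $\Lambda^2-N^2$ is a sum of products of two
horizontal fields.

For any complex vector field $L$, the operator
$(\Lambda^sL)^*\Lambda^sL-(\Lambda^s\bar L)^*\Lambda^s\bar L$ has order $2s+1$. Hence
\begin{equation}\label{LLbar}
\|Lf\|_s\le\|\bar Lf\|_s+C_s\|f\|_{s+1/2}.
\end{equation}
Let $L,L'$ be horizontal $(1,0)$-fields. Apply~\eqref{LLbar} to $L'$ and $f$ with
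$s=-\frac12$, and then to $L$ and $L'f$ with $s=-1$. This bounds $\|LL'f\|_{-1}$ by
$C(\|\dbar_bf\|+\|f\|)$. The products containing a $(0,1)$-field obviously satisfy
the same bound, so
\begin{equation}\label{second}
\|(\Lambda^2-N^2)f\|_{-1}\le C(\|\dbar_bf\|+\|f\|).
\end{equation}
By Friedrichs' lemma such estimates extend from smooth functions to all functions
for which the right side is finite. It follows that
\[
\cW_j=\{f\in L^2:\ \dbar_bf\in L^2,\ (\Lambda-N)f\in L^2\},
\]
and we give $\cW_j$ the corresponding graph norm.

Let $0\le\chi(\rho)\le1$ equal $1$ near $0$, with support where the cutoff defining
$u^{00}$ equals $1$. Define
\[
Ef=\chi(\rho)e^{\rho\Lambda}c(\Lambda)f,\qquad
c(x)=\Bigl(\int_{-\infty}^0\chi^2e^{2\rho x}\,d\rho\Bigr)^{-1/2}.
\]
This is an isometry from $L^2(Y)$ into the spinors of degree zero, and
$c(\Lambda)-(2\Lambda)^{1/2}$ is smoothing. Write $\gamma u=u^{00}|_Y$. The next lemma
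does not require (K).

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(a)] The commutator $[A,E]$ is bounded if $A$ is a pseudodifferential
operator of order $1$ on $Y$, and compact if $A$ has order $0$. The operator
$\rho\nabla E$ is bounded.
\item[(b)] The maps $E:\cW_j\to\cD^\ev$ and $E^*:\cD^\ev\to\cW_j$ are bounded.
\item[(c)] The map $\sqrt2E^*-\Lambda^{-1/2}\gamma:\cD^\ev\to H^1(Y)$ is bounded, and
$u\mapsto u^{00}-EE^*u$ is compact from $\cD^\ev$ to $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the half cylinder $Y\times(-\infty,0]$ we have
\begin{equation}\label{energy}
\|(\partial_\rho\pm\Lambda)z\|^2=\|\partial_\rho z\|^2+\|\Lambda z\|^2
\pm\|z(0)\|_{1/2}^2.
\end{equation}

(a) The function $z=[A,e^{\rho\Lambda}]g$ vanishes at $\rho=0$ and solves
$(\partial_\rho-\Lambda)z=[A,\Lambda]e^{\rho\Lambda}g$. For $A$ of order $1$, we
apply~\eqref{energy} to $\Lambda^{-1}z$ and get $\|z\|\le C\|g\|_{-1/2}$. Since
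$[A,c(\Lambda)]$ has order $\frac12$, the commutator $[A,E]$ is bounded. For $A$ of
order $0$ we use $[A,E]=[A\Lambda,E]\Lambda^{-1}$. The last assertion follows from
the spectral theorem.

(b), (c) Along $Y$ the bundle $T^{0,1}X$ is spanned by the horizontal
$(0,1)$-fields and $\partial_\rho-N$. Extended independently of $\rho$, these fields
differ from $(0,1)$-fields by $O(\rho)$. Also $(\partial_\rho-\Lambda)E$ is smoothing.
So (a) shows that $\|\dbar Ef\|\le C\|f\|_{\cW_j}$. There is no boundary condition in
degree zero, hence $E:\cW_j\to\cD^\ev$ is bounded.

Now let $u\in\cD^\ev$ be smooth and $v=u^{00}$. In the rest of the proof
``bounded'' means bounded by $C\|u\|_\cD$. By Lemma~\ref{basic}, $\dbar v$ is bounded
in $L^2$. Since $\rho v$ vanishes on $Y$, integration by parts shows that
$\nabla(\rho v)$ is bounded. Hence $\dbar_bv$ and $f=(\partial_\rho-N)v$ are bounded.
The function $w=(\Lambda-N)v$ satisfies
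\[
(\partial_\rho+\Lambda)w=(\Lambda-N)f+(\Lambda^2-N^2)v.
\]
By~\eqref{second}, and~\eqref{energy} applied to $\Lambda^{-1}w$, it is bounded in
$L^2$. Together with (a), the bounds on $\dbar_bv$ and $w$ show that $E^*u=E^*v$ is
bounded in $\cW_j$.

Finally $z=v-e^{\rho\Lambda}\gamma u$ vanishes at $\rho=0$, and
$(\partial_\rho-\Lambda)z=f-w$. By~\eqref{energy}, $z$ is bounded in $H^1$. So
$\gamma u$ is bounded in $H^{-1/2}$, and $v-E(2\Lambda)^{-1/2}\gamma u$ is bounded in
$H^1$. Applying $E^*$, which commutes with $\Lambda$, and then $1-EE^*$, gives (c).
\end{proof}

Suppose that $X$ satisfies (K), and let $P$ be the orthogonal projection onto
$\ker\eth^\ev$. The operator $\eth^2$ has compact resolvent on odd spinors, and
therefore also on the even spinors orthogonal to $\ker\eth^\ev$. So
\begin{equation}\label{Pres}
1-P:\cD^\ev\to L^2\text{ is compact,}\qquad
P\equiv(1+\eth^2)^{-1}\text{ on even spinors.}
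\end{equation}

\begin{proposition}\label{exist}
If $X$ satisfies {\rm(K)}, then $j$ has a Szeg\H o projector. Every such projector
satisfies $S\equiv E^*PE$ and $ESE^*\equiv P$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{degree} and~\ref{ext}(c), $EE^*P\equiv P$. So $G=E^*PE$ is self
adjoint with $G^2\equiv G$, and hence $G\equiv S$ for an orthogonal projection $S$.
By Lemma~\ref{ext}(b) and~\eqref{Pres}, $G:L^2\to\cW_j$ is bounded, and
$1-G=E^*(1-P)E$ is compact on $\cW_j$. Lastly $ESE^*\equiv EE^*PEE^*\equiv P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Any path in $\cJ$ is induced by a deformation, along which $E$ is fixed. So
Propositions~\ref{resolvent} and~\ref{exist}, with~\eqref{Pres}, give the existence
and continuity of the projectors. The rest of (b) was proved in the previous
section. It remains to show that (K) is necessary.

Let $S$ and $G$ be as in Definition~\ref{def2}, and put
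$G'=EGE^*:L^2\to\cD^\ev$. By Lemma~\ref{ext}, $1-G'$ is compact on the elements of
$\cD^\ev$ of degree zero. Fix $p\in Y$ and smooth functions $\zeta_1,\dots,\zeta_n$
that vanish at $p$, such that the $\dbar\zeta_a$ form a coframe near $p$. Let
$w=\sum w_a\dbar\zeta_a$ run through a sequence of $(0,1)$-forms that tends weakly
to zero in $\cD$ and is supported within distance $\delta$ of $p$.

By Lemma~\ref{basic} the functions $w_a$ tend weakly to zero in $\cD^\ev$. So
\[
u=\sum\zeta_aG'w_a-G'\sum\zeta_aw_a
\]
tends to zero in $L^2$. Since $\eth w$ is bounded, $\langle\dbar u,w\rangle\to0$. On
the other hand
\[
\dbar u=\sum(G'w_a)\dbar\zeta_a+\sum\zeta_a\dbar G'w_a-\dbar G'\sum\zeta_aw_a.
\]
The first sum is $w+o(1)$. The other two contribute at most $C\delta\|w\|^2$ to
$\langle\dbar u,w\rangle$, with $C$ independent of $\delta$. For small $\delta$ it
follows that $w\to0$ in $L^2$. A partition of unity and Lemma~\ref{degree} now give
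(K).
\end{proof}

\section{The boundary terms}\label{s.bdry}

Let $X$ satisfy (K), and let $S$ be a Szeg\H o projector for $j$. Write
$\cD^\ev=\ker\eth^\ev\oplus\cD'$ and $h=\dim\ker\eth^\od$. The inclusion
$\cD'\to L^2$ is compact, and $\eth^\ev:\cD'\to L^2$ has index $-h$. By
Proposition~\ref{exist}, $SE^*:\ker\eth^\ev\to\range S$ is Fredholm. Suppose that
$B:\cD^\ev\to L^2$ is bounded, and compact on $\cD'$. Then
\begin{equation}\label{FS}
(\eth^\ev+B,\,SE^*):\cD^\ev\to L^2\oplus\range S
\end{equation}
is triangular modulo compact operators. So it is Fredholm, and its index is
\begin{equation}\label{IndXS}
\Ind(X,S)=\ind(P,ESE^*)-h.
\end{equation}

To see that this is the index of~\eqref{bvp} we shift by half a derivative.
Identify the spinor bundle on the collar with the pullback of its restriction to
$Y$, preserving degrees. Define $\Lambda$ on spinors using a connection that
preserves the degree and $\ker e_n$. On the collar
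$\eth^\ev=\sigma(\partial_\rho+A(\rho))$, where $\sigma$ is a bundle isomorphism and
$A(\rho)$ is a first order operator on $Y$. Set
\[
M=1+\chi(\rho)(\Lambda^{1/2}-1),\qquad M'=\sigma M\sigma^{-1}.
\]
Then $M'\eth^\ev M^{-1}=\eth^\ev+B$, where
\[
B=\sigma\bigl(\chi[\Lambda^{1/2},A]-(\partial_\rho\chi)(\Lambda^{1/2}-1)\bigr)M^{-1}.
\]
The first term is bounded on $L^2$, because $[\Lambda^{1/2},A]$ has order $\frac12$
and $\chi\Lambda^{1/2}M^{-1}$ is bounded. The second is compact on $\cD^\ev$, by
interior ellipticity. By Lemma~\ref{ext}(c), $\gamma M^{-1}=\Lambda^{-1/2}\gamma$
differs from $\sqrt2E^*$ by a compact map $\cD^\ev\to L^2(Y)$. Comparing
with~\eqref{FS}, we find that
\[
\cB_S=(\eth^\ev,S\gamma):M^{-1}\cD^\ev\to M'^{-1}L^2\oplus\range S
\]
is Fredholm of index $\Ind(X,S)$. This is the problem~\eqref{bvp}.

The domain of $\cB_S$ lies in $\cD^\ev$. It contains each
$u\in\cD^\ev\cap H^{1/2}(X)$ for which $\eth u$ is smooth up to $Y$, since then $Mu$
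and $\eth Mu$ are in $L^2$. Smooth sections are dense in $M'^{-1}L^2$.

\begin{proposition}\label{identify}
\begin{enumerate}
\item[(a)] Let $X$ be a connected complex manifold satisfying {\rm(K)}. Its
classical Szeg\H o projector $S$ is a Szeg\H o projector for $j$, and
$\Ind(X,S)=\chi'(X)$.
\item[(b)] Let $X$ be strictly pseudoconvex, and let $S$ be a Heisenberg projector
whose symbol is defined by $j$. Then $S$ is a Szeg\H o projector for $j$, and
$\Ind(X,S)$ is the index $\Ind(\eth^\ev,\mathcal R^\ev_+)$ of~\cite{E3}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $\eth=\dbar+\dbar^*$. We use the theorem of Kohn and Nirenberg~\cite{KN}:
under the compactness estimate, in degrees $q\ge1$, the harmonic forms are smooth
up to $Y$, and the $\dbar$-Neumann operator preserves smoothness up to $Y$.

The kernel of $\eth^\ev$ in $M^{-1}\cD^\ev$ therefore consists of the holomorphic
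functions with $L^2$ boundary values and the harmonic forms of positive even
degree. The map $\gamma$ identifies the former with $\cH=\range S$.

Let $S'$ be a Szeg\H o projector for $j$. Since $\cB_{S'}$ is Fredholm, so is
$S':\cH\to\range S'$. Hence $S'\equiv S'SR$ for some bounded $R$. By
Lemma~\ref{ext}, $\gamma$ maps $M^{-1}\cD^\ev$ boundedly to $\cW_j$, so
$\cH\subset\cW_j$ and $S'S\equiv S$. These relations give $S'\equiv SR$, and thus
$S'\equiv SS'\equiv S$. This proves the first assertion.

The kernel of $\cB_S$ consists of the harmonic forms of positive even degree. Its
range is closed and contains $0\oplus\cH$. Every smooth odd form orthogonal to the
harmonic forms is $\eth u$ for a smooth $u\in\cD^\ev$. So the cokernel is the space
of odd harmonic forms, and the index is $\chi'(X)$.

(b) The symbol of $\dbar_b$ annihilates the vacuum, so $\dbar_bS$ has Heisenberg
order zero. Also $S$ is microlocally smoothing off $\Sigma^+$. Thus we may take
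$G=S$. Microlocally off $\Sigma^-$ we have $1-S=R\dbar_b+R'$, with $R$ and $R'$ of
negative Heisenberg order. So $1-S$ is compact on $\cW_j$.

By \cite[Theorems 2--4]{E3}, the problem~\eqref{bvp} with $g=0$ is Fredholm on
$L^2$, and its solutions are smooth when $f$ is. Its cokernel consists of the
smooth odd $w$ with $\eth w=0$ for which $\dbar\rho\rfloor w|_Y$ is a function in
$\range S$. In particular it has the same kernel as $\cB_S$. By Green's formula
each such $w$ defines a continuous functional that annihilates the range of
$\cB_S$. A smooth pair $(f,g)$ annihilated by all these functionals is in the
range: extend $g$ to a smooth function on $X$ and subtract. Smooth pairs are
dense, so the cokernels have the same dimension.
\end{proof}

\section{The Agranovich--Dynin and gluing formul{\ae}}\label{s.glue}

\begin{proposition}\label{AD}
Let $X^t$ be a deformation of a manifold satisfying {\rm(K)}, and let $S_t$ be
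Szeg\H o projectors for $j_t$. For every sufficiently fine partition,
\[
\sum_i\ind(S_{t_i},S_{t_{i+1}})=\Ind(X^1,S_1)-\Ind(X^0,S_0).
\]
\end{proposition}

\begin{proof}
The nonzero spectrum of $\eth_t^2$ is discrete, with equal finite multiplicities on
even and odd spinors. Given $t_*$, choose $x>0$ outside the spectrum of
$\eth_{t_*}^2$. Let $Q_t^\ev$ and $Q_t^\od$ be the spectral projections of $\eth_t^2$
for $[0,x]$. By Proposition~\ref{resolvent} they are norm continuous on an interval
about $t_*$. Shrinking the interval, we may assume that $\|Q_s^\ev-Q_t^\ev\|<1$ and
that $Q_t^\od$ has constant rank $m$.

The projection $Q_t^\ev-P_t$ has rank $m-h_t$. With $R_t=ES_tE^*\equiv P_t$,
formula~\eqref{IndXS} gives $\ind(Q_t^\ev,R_t)=m+\Ind(X^t,S_t)$. Since
$\ind(Q_s^\ev,Q_t^\ev)=0$, the rule~\eqref{cocycle} of the appendix yields
\[
\ind(S_s,S_t)=\ind(R_s,R_t)=\Ind(X^t,S_t)-\Ind(X^s,S_s).
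\]
Finitely many such intervals cover $[0,1]$, and the sum telescopes.
\end{proof}

Now let $X_0,X_1$ be as in Theorem~\ref{thm2}. Both satisfy (K), by
Theorem~\ref{thm1}. Deform $X_0$ along the path~\eqref{path}, and deform $X_1$ with
$j_1$ fixed, until they have the same product structure near $Y$. Call the results
$\hX_0$ and $\hX_1$. The extended double $\tX_{01}$ is $\hX_0\amalg_Y\overline{\hX_1}$,
with the spinor bundles glued by Clifford multiplication by the conormal, as in
\cite[\S10]{E3}. Replacing $\hX_0$ by $\hX_1$ gives the invertible double
$\tX_{11}$, whose Dirac operator has index zero~\cite{BBW}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{AD},
\[
\Rind(S_0,S_1)=\Ind(\hX_0,S_1)-\Ind(X_0,S_0),\qquad
\Ind(\hX_1,S_1)=\Ind(X_1,S_1).
\]
So it suffices to prove that
\begin{equation}\label{excision}
\Ind(\hX_0,S_1)+\Ind(\eth^\ev_{\tX_{11}})=\Ind(\hX_1,S_1)+\Ind(\eth^\ev_{\tX_{01}}).
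\end{equation}
The two sides are the indices of~\eqref{FS} on the disjoint unions
$\hX_0\sqcup\tX_{11}$ and $\hX_1\sqcup\tX_{01}$. Shrinking the support of $\chi$
changes $E$ by a compact operator. We may therefore choose a slab
$Y\times[-2\varepsilon,-\varepsilon]$ in the common collar that is disjoint from this
support.

Each union contains two copies of the slab on the positively oriented side, and
one union is obtained from the other by cutting these copies and regluing them
crosswise. Mix the sections on the two copies by a rotation whose angle increases
from $0$ to $\pi/2$ across the slab. This defines a unitary map between the two
spaces of spinors. It preserves the domains and the boundary operator $S_1E^*$,
and it intertwines the Dirac operators up to a bundle map. Such a term does not
change the index of~\eqref{FS}, which proves~\eqref{excision} and~\eqref{main}.

Formula~\eqref{mainhol} follows from Theorem~\ref{thm1}(b) and
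Proposition~\ref{identify}(a).
\end{proof}

\begin{remark}\label{rem1}
In the contact case any two Heisenberg projectors form a Fredholm
pair~\cite{EM}. So $\Rind(S_0,S_1)=\ind(S_0,S_1)$, by Lemma~\ref{app}, and
Proposition~\ref{identify}(b) turns~\eqref{main} into \cite[Theorem 9]{E3}. That
theorem also allows the symbol of $S_i$ to come from a structure other than $j_i$.
This case reduces to ours by \cite[Theorem 8]{E3}.
\end{remark}

\section{Projection from one Hardy space to the other}

In this section we prove Theorem~\ref{thm3}. Its last assertion holds because the
eigenvalues of $\mu$ lie in $(-1,1)$. Let $\cH=\range S_0$. Fix $t\in[0,1]$, and
write $j=j_t$ and $S=S_t$. By Lemma~\ref{app} it is enough to show that $S|_\cH$ has
finite dimensional kernel and closed range.

We work with sequences of functions and suppress their index. The symbols $O(1)$
and $o(1)$ refer to the $L^2$ norm along the sequence. The first lemma transfers
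the basic estimate to $Y$.

\begin{lemma}\label{dual}
Let $L_1,\dots,L_{n-1}$ be horizontal $(1,0)$-fields for $j$ that form a frame near
a compact set $K\subset Y$, and let $\lambda_{ab}$ be their Levi matrix. Let $g$ be a
weakly null sequence supported in $K$, with $\|g\|\to1$, $Sg=o(1)$ and
$(\Lambda-N)g=O(1)$. Then there are sequences of smooth functions $v_a=o(1)$ with
\begin{gather}
\sum_a\langle\bar L_ag,v_a\rangle=1+o(1),\qquad
\sum_{a,b}\|\bar L_bv_a\|^2\le1+o(1),\label{dual1}\\
\sum_{a,b}\langle\lambda_{ab}\Lambda^{1/2}v_a,\Lambda^{1/2}v_b\rangle\le C^2+o(1).
\label{dual2}
\end{gather}
The constant $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
Deform $X_0$ so that it induces $j$, and so that
$L_1,\dots,L_{n-1},\partial_\rho-iT$ is orthonormal along $Y$ near $K$. Extend this
to an orthonormal $(1,0)$-frame $\tilde L_1,\dots,\tilde L_n$ on the collar over a
neighborhood of $K$.

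By Proposition~\ref{exist}, $PEg=o(1)$. The partial inverse of $\eth^\od$ is compact,
so $Eg=\eth w+o(1)$ with $w\in\cD^\od$ smooth and $w=o(1)$. By Lemma~\ref{ext}(a) we
may cut $w$ off to the domain of the frame. Then $q(w)\le1+o(1)$, by
Lemma~\ref{basic}.

Let $w_a$ be the degree zero part of $e_aw$, and set $v_a=E^*w_a$. We have
\[
1+o(1)=\langle Eg,\eth w\rangle=-\sum_{a\le n}\langle Eg,\tilde L_aw_a\rangle+o(1).
\]
The term $a=n$ is $o(1)$. Indeed $w_n$ vanishes on $Y$ and tends to zero, while
$(\partial_\rho-N)Eg$ and $\rho\nabla Eg$ are bounded. For $b<n$,
Lemma~\ref{ext}(a) gives $E^*\tilde L_bw_a=L_bv_a+o(1)$, and likewise for the
conjugate fields. Since $\|E^*\|=1$, this proves~\eqref{dual1}.

The $w_a$ are bounded in $\cD^\ev$, so
$\Lambda^{1/2}v_a=2^{-1/2}\gamma w_a+O(1)$ by Lemma~\ref{ext}(c), with bounds
independent of $g$. The boundary term in $q(w)$ now gives~\eqref{dual2}.
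\end{proof}

Next we describe operators that are bounded on $\cH$. Give each horizontal vector
field weight $\frac12$, and give each scalar pseudodifferential operator its order
as weight. Let $\cA^m$ be the span of the products of total weight at most $m$.
Commuting a horizontal field with a pseudodifferential operator lowers the weight
by $\frac12$. The same is true for two horizontal fields $V,V'$ with
$d\theta(V,V')=0$. In general the commutator of two horizontal fields has weight
$1$.

\begin{lemma}\label{words}
Each $B\in\cA^m$ is bounded from $\cH$ to $H^{-m}(Y)$. If $B\in\cA^0$, then
$(\Lambda-N)B$ is bounded from $\cH$ to $L^2$.
\end{lemma}

\begin{proof}
Pseudodifferential factors can be moved to the left. So it suffices to show, by
induction on $k$, that $V_1\cdots V_ku\in H^{-k/2}$ for $u\in\cH$ and horizontal
$V_i$. Put $f=V_2\cdots V_ku\in H^{-(k-1)/2}$. If $\bar Z$ is a horizontal
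$(0,1)$-field for $j_0$, then $\bar Zf=[\bar Z,V_2\cdots V_k]u$. This is a sum of
terms, each a first order operator applied to at most $k-2$ horizontal derivatives
of $u$. So $\bar Zf\in H^{-k/2}$, and $Zf\in H^{-k/2}$ by~\eqref{LLbar}.

For the second assertion, $(\Lambda+N)(\Lambda-N)\in\cA^1$, and $\Lambda+N$ is
elliptic off $\Sigma^-$. Along $\Sigma^-$, boundary values of holomorphic functions
are microlocally smooth. Boundedness follows from the closed graph theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $S|_\cH$ has infinite dimensional kernel or non-closed range. Then
there is a weakly null sequence of unit vectors $u\in\cH$ with $Su=o(1)$.

\smallskip\noindent
\emph{Step 1: localization.} Multiplication by $\psi\in C^\infty(Y)$ preserves
$\cW_j$. So $(1-S)\psi S\equiv0$, and hence $[S,\psi]\equiv0$. The same holds for
$S_0$. Let $p$ lie in the support of a weak limit of the measures $|u|^2dv$.
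Replace $u$ by $S_0\psi u/\|\psi u\|$, with the support of $\psi$ shrinking to $p$,
and take a diagonal sequence. We may then assume that $\psi u=o(1)$ whenever
$\psi(p)=0$.

By Lemma~\ref{words}, $Bu=O(1)$ for $B\in\cA^0$, and $Bu=o(1)$ for
$B\in\cA^{-1/2}$. Adjoints of elements of $\cA^0$ may be taken on these sequences,
one factor at a time, by Friedrichs' lemma. If $\psi(p)=0$ and $B\in\cA^0$, then
\[
\|\psi Bu\|^2=\langle B^*\bar\psi Bu,\bar\psi u\rangle+o(1)=o(1).
\]
Thus, up to $o(1)$, a function acts on $Bu$ by its value at $p$. By
Lemma~\ref{words}, $\Lambda^{-1}N$ acts as the identity.

\smallskip\noindent
\emph{Step 2: a frame.} Let $2r$ be the rank of $d\theta$ on $H_p$. The indices
$i,k$ run from $1$ to $r$, and $\alpha,\beta$ run from $r+1$ to $n-1$. Near $p$ choose
a horizontal $(1,0)$-frame for $j$ with
\[
\lambda_{ik}=\delta_{ik},\qquad\lambda_{i\alpha}=0,\qquad\lambda_{\alpha\beta}(p)=0.
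\]
By~\eqref{path} the fields
\[
\bar Z_a=(1-t\mu)\bar L_a=\bar L_a-\sum_b\nu_{ab}L_b
\]
are of type $(0,1)$ for $j_0$, so they annihilate $u$. The identity
$d\theta(\bar Z_\alpha,\bar Z_i)=0$ reads
\begin{equation}\label{sym}
\nu_{\alpha i}=\sum_\beta\nu_{i\beta}\lambda_{\beta\alpha}.
\end{equation}

On $(\cN_p,j)$ the map $t\mu$ is antilinear, with real eigenvalues. A real
eigenvector spans an invariant complex line. By induction there is a basis in
which $(\nu_{\alpha\beta}(p))$ is triangular with real diagonal entries. The sum of
their squares is $\frac12t^2\tr_\bbR(\mu^2|_{\cN_p})<1$. Rescaling the basis by real
factors makes the off-diagonal entries small. So we may assume that
\begin{equation}\label{kappa}
\kappa^2:=\sum_{\alpha,\beta}|\nu_{\alpha\beta}(p)|^2<1.
\end{equation}
Extend the fields to $Y$ by multiplying them by a common cutoff equal to $1$ on a
neighborhood $U$ of $p$. Fix $\psi\in C_c^\infty(U)$ with $\psi(p)=1$.

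\smallskip\noindent
\emph{Step 3: a test function.} For horizontal $V$ put
$\pi(V)=\Lambda^{-1/2}V\in\cA^0$. Pass to a subsequence along which
$\langle Bu,B'u\rangle$ converges for all monomials $B,B'$ in the $\pi(L_a)$ and
$\pi(\bar L_a)$. The span of the sequences $Bu$, modulo null sequences, is a
pre-Hilbert space $\cF$. By Step 1 the action of $\pi(V)$ on $\cF$ depends only on
$V(p)$, and
\[
\pi(V)^*=-\pi(\bar V),\qquad[\pi(V),\pi(V')]=-i\,d\theta_p(V,V'),\qquad
\pi(\bar Z_a)u=0.
\]
If $Z(p)\in\cN_p\otimes\bbC$ is of type $(1,0)$ for $j_0$, then $\pi(Z)$ is central and
$\|\pi(Z)u\|=\|\pi(\bar Z)u\|=0$. So $\cN_p$ acts by zero, and $\cF$ is the algebraic
Fock space of $(H_p/\cN_p,j_0)$ with vacuum $u$.

Realize $\cF$ as the polynomial multiples of a Gaussian in $L^2(\bbR^r)$. These are
dense in the Schwartz space, which contains a Gaussian annihilated by the
operators $A_i=\pi(\bar L_i)$. Hence, for any $\delta>0$, there is a unit vector
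$g\in\cF$ with $\sum\|A_ig\|^2\le\delta^2$. Since
$A_iu=-\sum_k\nu_{ik}(p)A_k^*u$ in $\cF$, normal ordering shows that $g$ is
represented by the sequence
\[
g=\psi Bu,\qquad B\text{ a polynomial in }A_1^*,\dots,A_r^*.
\]

We claim that $Sg=o(1)$. Up to $o(1)$, $g$ is a multiple of $u$ plus terms
$A_i^*x_i$ with $x_i\in\cA^0u$. With $G$ as in Definition~\ref{def2}, the operator
$A_iG$ maps $L^2$ to $H^{1/2}$, so it is compact. Therefore
\[
SA_i^*x_i=G^*A_i^*x_i+o(1)=(A_iG)^*x_i+o(1)=o(1),
\]
which proves the claim. By Lemma~\ref{words}, $(\Lambda-N)g=O(1)$. So
Lemma~\ref{dual} applies to $g$, with $K=\operatorname{supp}\psi$ and with $C$
independent of $\delta$.

\smallskip\noindent
\emph{Step 4: the estimate.} Let
$W_\alpha=\bar L_\alpha-\sum_\beta\nu_{\alpha\beta}L_\beta$. Since
$d\theta(W_\alpha,L_i)=0$, we have $[W_\alpha,\psi B]\in\cA^0$. Also
$W_\alpha u=\sum_i\nu_{\alpha i}L_iu$. By~\eqref{sym},
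\[
W_\alpha g=\sum_\beta\lambda_{\beta\alpha}y_\beta+O(1),\qquad
y_\beta=\psi\sum_i\nu_{i\beta}BL_iu.
\]
Set $y_i=\bar L_ig$. Since $v_a=o(1)$, the first relation in~\eqref{dual1} becomes
\begin{equation}\label{final}
1+o(1)=\sum_{a,b}\langle\lambda_{ab}y_a,v_b\rangle
-\sum_{\alpha,\beta}\langle\nu_{\alpha\beta}g,\bar L_\beta v_\alpha\rangle.
\end{equation}

Put $x_a=\Lambda^{-1/2}y_a\in\cA^0u$. The first sum in~\eqref{final} is
$\sum\langle\lambda_{ab}x_a,\Lambda^{1/2}v_b\rangle+o(1)$. By Step 1 and
$\lambda_{\alpha\beta}(p)=0$,
\[
\sum\langle\lambda_{ab}x_a,x_b\rangle=\sum\|A_ig\|^2+o(1)\le\delta^2+o(1).
\]
So~\eqref{dual2} and the Cauchy--Schwarz inequality for the semidefinite form
$\lambda$ bound the first sum by $C\delta+o(1)$. By~\eqref{dual1}, \eqref{kappa} and
Step 1, the second sum is at most $\kappa+o(1)$ in modulus. Hence
$1\le C\delta+\kappa$, which is false for small $\delta$. This contradiction proves
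the theorem.
\end{proof}

\section{Two Reinhardt domains}

In this section we prove Theorem~\ref{thm4}. Let $\Omega\subset\bbR^n$ be a bounded
convex domain with smooth boundary, outward normal $\mathbf n$ and surface measure
$dm$. Write $z_a=e^{x_a+iy_a}$ and let
\[
X=\{z\in(\bbC^*)^n:\ x\in\overline\Omega\}.
\]
This is a pseudoconvex domain, with $\theta=\mathbf n\cdot dy$. For the density
$dm\,dy$, the monomials $z^k$, $k\in\mathbb Z^n$, form an orthogonal basis of the
Hardy space.

If $\psi:b\Omega\to\bbR^n$ is smooth and $\mathbf n\cdot d\psi=0$, then
$\phi(x,y)=(x,y+\psi(x))$ preserves $\theta$ and the density. The operator
$S\phi^*S$ is diagonal, with eigenvalues
\[
m_k=\frac{\int_{b\Omega}e^{2k\cdot x+ik\cdot\psi(x)}\,dm}
{\int_{b\Omega}e^{2k\cdot x}\,dm}.
\]
It is not Fredholm if $m_k\to0$ along a sequence $k\to\infty$.

\subsection{A real analytic domain in $\bbC^3$}

For an integer $d\ge2$ let
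\[
Q(a,b)=(a+b)^{2d}-2d\,a^{2d-1}b+4d^2(a^2+b^2)^d,\qquad
\Phi_d(x_1,x_2)=Q(x_1,x_2^2).
\]
Put $R^2=a^2+b^2$. The Hessian of the middle term has norm at most
$2d(2d-1)^2R^{2d-2}$, and that of the last term is at least $8d^3R^{2d-2}$. So $Q$ is
convex. For $b\ge0$,
\[
\partial_bQ=2d\bigl((a+b)^{2d-1}-a^{2d-1}\bigr)+8d^3bR^{2d-2}\ge0.
\]
Hence $\Phi_d$ is convex. Moreover
\[
(a+b)^{2d}+R^{2d}\le Q\le(a+b)^{2d}+6d^2R^{2d}.
\]

\begin{lemma}\label{zero}
For large $d$ the entire function
$F_d(\zeta)=\int_{\bbR^2}e^{\zeta x_1-\Phi_d(x)}dx$ has a zero of the form
$\eta(2+ic)^{1-1/(2d)}$, with $\eta$ and $c$ real.
\end{lemma}

\begin{proof}
By dominated convergence, $F_d$ tends locally uniformly to
$F(\zeta)=\int_Ke^{\zeta x_1}dx$, where
$K=\{x_1^2+x_2^4\le1,\ x_1+x_2^2\le1\}$. Thus $F$ is the Laplace transform of a
density on $[-1,1]$, equal to $2(1-x_1^2)^{1/4}$ for $x_1\le0$ and to
$2(1-x_1)^{1/2}$ for $x_1\ge0$.

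If all zeros of $F$ were imaginary, Hadamard's theorem would give
\[
F(\zeta)=F(0)e^{\beta\zeta}\prod(1+\zeta^2/s_k^2)
\]
with $\beta$ real. The density would then be symmetric about $\beta$, which it is
not. So $F$ has a zero off the imaginary axis. By Hurwitz's theorem it is a limit
of zeros $\zeta_d$ of $F_d$. For large $d$, one of $\pm\zeta_d$ has argument less than
$\frac\pi2(1-\frac1{2d})$ in modulus.
\end{proof}

Fix such $d,\eta,c$, and take
\[
\Omega=\{x_3^2+2\Phi_d(x_1,x_2)<1\},\qquad\psi(x)=cx.
\]
Both $bX$ and $\phi$ are real analytic. So $X$ satisfies a subelliptic
estimate~\cite{DF,Ko}, and hence (K).

Let $k=(\lfloor\eta\ell^{1/(2d)}\rfloor,0,\ell)$ with $\ell\to\infty$. The part of
$b\Omega$ where $x_3\le\frac12$ makes an exponentially small relative contribution to
the integrals defining $m_k$. On the rest, $x_3=\sqrt{1-2\Phi_d}\le1-\Phi_d$.
Substitute $x_1=\ell^{-1/(2d)}\xi_1$ and $x_2=\ell^{-1/(4d)}\xi_2$, so that
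$\ell\Phi_d(x)=\Phi_d(\xi)$. Dominated convergence gives
\[
|m_k|\to\frac{|I(2+ic)|}{I(2)},\qquad
I(s)=\int_{\bbR^2}e^{s(\eta\xi_1-\Phi_d(\xi))}\,d\xi.
\]
We have $I(s)=s^{-3/(4d)}F_d(\eta s^{1-1/(2d)})$, by scaling for $s>0$, and by
analytic continuation for $\operatorname{Re}s>0$. So $m_k\to0$, which proves
Theorem~\ref{thm4}(a).

\subsection{A domain in $\bbC^2$ with analytic discs}

Choose $\Omega\subset\{x_2<1\}$ so that $b\Omega$ meets the line $x_2=1$ in the segment
$|x_1|\le1$. Let $\psi=(f(x_1),0)$ on this segment and $\psi=0$ elsewhere, where
$f\in C_c^\infty(-1,1)$ is real. Then $\mathbf n\cdot d\psi=0$. As $\ell\to\infty$,
\[
m_{(1,\ell)}\to\int_{-1}^1e^{2x+if(x)}dx\Big/\int_{-1}^1e^{2x}dx.
\]
Choose a coordinate $s\in[-1,1]$ with $ds$ proportional to $e^{2x}dx$. Let $f=\tau f_0$,
where $f_0$ is odd in $s$, compactly supported, and equal to $\pm1$ off a set of
small measure. The limit is then real. It is positive for $\tau=0$ and negative for
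$\tau=\pi$, so it vanishes for some $\tau$. This proves Theorem~\ref{thm4}(b).

\section*{Appendix: Paths of projections}

We collect the facts about orthogonal projections used above. The map
$Q:\range P\to\range Q$ is invertible if $\|P-Q\|<1$. It is Fredholm if $P-Q$ has
essential norm less than $1$. If it is Fredholm, and $P\equiv P'$ and $Q\equiv Q'$,
then $Q'P'\equiv Q'QPP'$. Therefore
\begin{equation}\label{cocycle}
\ind(P',Q')=-\ind(P,P')+\ind(P,Q)+\ind(Q,Q').
\end{equation}

\begin{lemma}\label{app}
Let $S_t$, $t\in[0,1]$, be projections that are norm continuous modulo compact
operators. Suppose that each map $S_t:\range S_0\to\range S_t$ has finite
dimensional kernel and closed range. Then these maps are Fredholm, and
$\ind(S_0,S_1)$ equals the sum in~\eqref{rind} for every sufficiently fine
partition.
\end{lemma}

\begin{proof}
Let $s_t$ be the class of $S_t$ in the Calkin algebra. By continuity and
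compactness there is a $c\in(0,1)$ with $s_0s_ts_0\ge c^2s_0$ for all $t$. Suppose
that $\|s_t-s_{t'}\|<c$. For $\tau\in[0,1]$ the operators
\[
S_{t'}S_0+\tau S_{t'}(S_t-S_{t'})S_0:\range S_0\to\range S_{t'}
\]
are left invertible modulo compact operators, so they have the same semi-Fredholm
index. At $\tau=1$ we get $S_{t'}S_tS_0$. Hence
\[
\ind(S_0,S_{t'})=\ind(S_0,S_t)+\ind(S_t,S_{t'}),
\]
and the last term is finite. The lemma follows by induction along the partition.
\end{proof}

\end{document}
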